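\documentclass[reqno,letterpaper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\LSH}{\mathrm{LSH}}
\newcommand{\LPSH}{\mathrm{LPSH}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

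\begin{document}

\title{Sharp Strong Hypercontractivity for All Circled Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every log-concave probability measure on $\C^n$ which is invariant under $z\mapsto e^{i\theta}z$ is strongly hypercontractive: $\|f(r\,\cdot\,)\|_q\le\|f\|_p$ for $0<p\le q<\infty$, $r\le p/(2q-p)$, and all holomorphic or log-plurisubharmonic $f$. The radius is optimal for every $p<q$; beyond it, the norm of the dilation can grow exponentially with $n$. We obtain a strong logarithmic Sobolev inequality for all these measures, with the best universal constant, and a contractive Carleman inequality on every bounded circled convex domain. For log-subharmonic functions and rotation-invariant log-concave measures on $\R^n$, the optimal radius is shown to be $p/q$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect intro}

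The subject of this paper is the question of which measures make the dilation semigroup hypercontractive on holomorphic and logarithmically subharmonic functions. Graczyk, Kemp and Loeb \cite{GKL} showed, for a large class of rotation-invariant measures, that this property is equivalent to a strong logarithmic Sobolev inequality. Their theorem does not decide when the two properties hold. We show that on $\C^n$, for log-plurisubharmonic functions, both follow from log-concavity and a single circle of symmetries, and we find the best constants.

Given a probability measure $\mu$ and a function $g\ge0$ in $L^1(\mu)$, write
\[ \Ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\;\log\int g\,d\mu \]
for the {\em entropy} of $g$. The classical {\bf logarithmic Sobolev inequality} is
\begin{equation}\label{LSI}\tag{LSI} \Ent_\mu(f^2)\le c\int|\nabla f|^2\,d\mu. \end{equation}
By a theorem of Gross \cite{Gross75}, it is the infinitesimal form of Nelson's hypercontractivity \cite{Nelson} for the diffusion semigroup attached to $\mu$. When $\mu$ is Gaussian, that semigroup acts on holomorphic functions by dilation, and on them it satisfies a better estimate.

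\begin{theorem}[Janson \cite{Janson}]\label{thm Janson}
Let $\gamma$ be a standard complex Gaussian measure, and let $0<p\le q<\infty$. Then $\|F(r\,\cdot\,)\|_{L^q(\gamma)}\le\|F\|_{L^p(\gamma)}$ for every entire function $F$ and every $0<r\le\sqrt{p/q}$.
\end{theorem}

Weissler \cite{Weissler} had proved the same inequality for the circle, and Carlen \cite{Carlen} gave another proof of the Gaussian case. Gross \cite{Gross99} extended the theorem to complex manifolds, assuming (\ref{LSI}) and that the Dirichlet form operator of $\mu$ preserves holomorphic functions. The second hypothesis is rigid: for $\mu=e^{-V}dz$ and the Euclidean metric, it asks that the derivatives $\partial V/\partial\bar z_j$ be holomorphic. Heat kernel measures on stratified groups are treated in \cite{EGS,Eldredge}, again assuming (\ref{LSI}). For Bergman spaces with radial weights on the disc, see \cite{BKKK,BBHOP,Melentijevic}.

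Graczyk, Kemp, Loeb and \.Zak \cite{GKLZ} proposed to keep the dilations and vary the measure. They worked with the cone $\LSH$ of functions $f\ge0$ for which $\log f$ is subharmonic. We follow the normalizations of \cite{GKL}.

\begin{notation}
For a scalar $\zeta$ we put $f_\zeta(x)=f(\zeta x)$. The {\em Euler operator} is $Ef(x)=x\cdot\nabla f(x)$, where $\C^n$ is identified with $\R^{2n}$. We write $\|f\|_p=(\int|f|^p\,d\mu)^{1/p}$ for all $p>0$. The unit disc and circle are $\D$ and $\T$. Normalized Lebesgue measure on a bounded domain $\Omega$ is denoted by $\mu_\Omega$.
\end{notation}

\begin{definition}
Let $c>0$, and fix a cone of non-negative functions. The measure $\mu$ is {\bf strongly hypercontractive} on this cone if its members satisfy
\begin{equation}\label{sHC}\tag{sHC} \|f_r\|_q\le\|f\|_p\qquad\text{for}\quad 0<p\le q<\infty,\quad 0<r\le(p/q)^{c/2}. \end{equation}
It satisfies a {\bf strong logarithmic Sobolev inequality} if
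\begin{equation}\label{sLSI}\tag{sLSI} \Ent_\mu(g)\le\frac c2\int Eg\,d\mu \end{equation}
for all $C^1$ functions $g$ in the cone with $g,Eg\in L^1(\mu)$.
\end{definition}

The Gaussian constant is $c=1$. On the real line, where $\LSH$ functions are log-convex, {\em every} symmetric measure satisfies (\ref{sHC}) with $c=2$ \cite[Proposition 4.2]{GKLZ}. It is pointed out there that the proof fails for $\LSH$ functions of two or more variables. Our aim is a theorem of this universal kind in every dimension.

\subsection{Main Results}

\begin{definition}
A set or a measure in $\C^n$ is {\bf circled} if it is invariant under $z\mapsto e^{i\theta}z$ for all real $\theta$. A probability measure is {\bf log-concave} if it has a density $e^{-V}$ with respect to Lebesgue measure on some real affine subspace, where $V$ is convex with values in $(-\infty,\infty]$. For an open set $\Omega\subseteq\C^n$, the cone $\LPSH(\Omega)$ of {\bf log-plurisubharmonic} functions consists of those $f\colon\Omega\to[0,\infty)$ for which $\log f$ is plurisubharmonic (possibly identically $-\infty$).
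\end{definition}

This cone is closed under sums, maxima and positive powers. It contains $\|F\|$ for every holomorphic map $F$ into a complex Banach space. It equals $\LSH$ when $n=1$, and is contained in $\LSH$ in general. Our main theorem is the following.

\begin{theorem}\label{thm main}
Let $\Omega\subseteq\C^n$ be a circled convex open set, and let $\mu$ be a circled log-concave probability measure with $\mu(\Omega)=1$.
\begin{itemize}
\item[(1)] For $0<p\le q<\infty$ and every $f\in\LPSH(\Omega)$,
\begin{equation}\label{eq main} \|f_r\|_{L^q(\mu)}\le\|f\|_{L^p(\mu)}\qquad\text{if}\quad 0<r\le\frac{p}{2q-p}. \end{equation}
\item[(2)] For every $g\in\LPSH(\Omega)\cap C^1(\Omega)$ with $g,Eg\in L^1(\mu)$,
\begin{equation}\label{eq main LSI} \Ent_\mu(g)\le2\int Eg\,d\mu. \end{equation}
\end{itemize}
\end{theorem}

Since $(p/q)^2\le p/(2q-p)$, both (\ref{sHC}) and (\ref{sLSI}) hold with $c=4$. The theorem applies to the Bergman spaces of the unit ball of any norm on $\C^n$; for instance, dilation by $\frac13$ is always a contraction from $A^p$ to $A^{2p}$. It also applies to the densities proportional to $e^{-\|z\|}$, which do not satisfy (\ref{LSI}) with any constant. The radius in (\ref{eq main}) is exact.

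\begin{theorem}\label{thm sharp}
\begin{itemize}
\item[(1)] Let $0<p<q<\infty$ and $p/(2q-p)<r<1$. There are $\eta>0$, bounded circled convex domains $\Omega_n\subset\C^n$, and zero-free entire functions $F_n$ on $\C^n$ such that, for all large $n$,
\[ \|(F_n)_r\|_{L^q(\mu_{\Omega_n})}\ge e^{\eta n}\,\|F_n\|_{L^p(\mu_{\Omega_n})}. \]
\item[(2)] For every $c<4$ there is a bounded circled convex domain $\Omega$ such that $\mu_\Omega$ satisfies neither (\ref{sHC}) nor (\ref{sLSI}) with constant $c$, even for moduli of zero-free entire functions.
\end{itemize}
\end{theorem}

\begin{example}\label{ex hypotheses}
Convexity cannot be weakened to pseudoconvexity. On the circled pseudoconvex domain $\{|z_1|<R,\ |z_2|<R,\ |z_1z_2|<1\}$ we have $\|z_1\|_p\sim R\,(2p\log R)^{-1/p}$ as $R\to\infty$. Thus $\|z_1\|_q/\|z_1\|_p\to\infty$ for $p<q$, and no positive radius works for all $R$.

Nor can $\LPSH$ be enlarged to $\LSH$. Suppose that $\mu$ has compact support and satisfies (\ref{sHC}) on $\LSH$. Taking $f=e^{\pm\e H}$ with $H$ harmonic, and letting $r\to0$ and then $\e\to0$, gives $\int H\,d\mu=H(0)$. This is false for $H=|z_1|^2-|z_2|^2$ on the ellipsoid $\{|z_1|^2+2|z_2|^2<1\}$. The same argument with $H=\Re z^2$ on the ellipse $\{(\Re z)^2+2(\Im z)^2<1\}$ shows that central symmetry cannot replace the circle action.
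\end{example}

\begin{remark}
The closest earlier results for general log-concave measures are of two kinds. The first consists of the dimension-free Khinchin inequalities of Bourgain \cite{Bourgain}, Bobkov \cite{Bobkov}, Carbery and Wright \cite{CW}, and Nazarov, Sodin and Volberg \cite{NSV}. These give $\|P\|_q\le(Cq/p)^d\|P\|_p$ for polynomials of degree $d$ and $1\le p\le q$. Summed over the homogeneous expansion of a holomorphic function, they show that dilation by a small multiple of $p/q$ is bounded from $L^p$ to $L^q$. A log Sobolev inequality requires more, namely norm one at a radius tending to $1$ as $q\downarrow p$.

The second is the inequality $1-\mu(tA)\le(1-\mu(A))^{(t+1)/2}$ of Lov\'asz and Simonovits \cite{LS}, for symmetric convex sets $A$ and $t\ge1$. Tsuji \cite{Tsuji} showed that such dilation inequalities correspond to entropy bounds of the shape (\ref{sLSI}) for even quasi-convex functions. With $t=1/r$, the exponent $(t+1)/2$ is the critical ratio $q/p$ in (\ref{eq main}). A function in $\LPSH$, however, need not be even, quasi-convex, or monotone along rays.
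\end{remark}

The proof of Theorem \ref{thm main} joins each point to its image under an optimal transport map by an explicit analytic disc. The same construction gives an inequality of Sobolev type. Carleman's isoperimetric inequality \cite{Carleman} says that $H^p(\D)$ is contractively contained in $A^{2p}(\D)$; see \cite{Kulikov,Markovic} for weighted and polydisc versions. If $\Omega$ is the open unit ball of a norm on $\C^n$, let $\sigma_\Omega$ be its {\em cone measure}, the image of $\mu_\Omega$ under $z\mapsto z/\|z\|$.

\begin{theorem}\label{thm Carleman}
Let $\kappa=4n/(4n-1)$. For every bounded circled convex domain $\Omega\subset\C^n$, every $p>0$ and every $f\in\LPSH(\Omega)$,
\begin{equation}\label{eq Carleman} \|f\|_{L^{\kappa p}(\mu_\Omega)}\le\sup_{0<r<1}\|f_r\|_{L^p(\sigma_\Omega)}. \end{equation}
The supremum of the numbers $\kappa$ having this property is $1+\frac{1+o(1)}{4n}$ as $n\to\infty$.
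\end{theorem}

Finally, we return to rotation-invariant measures and the full cone $\LSH$, which is the setting of \cite{GKL}. Here the constant $c=2$ of the real line persists for log-concave measures in all dimensions. Write $\R^N=\R^{n_1}\times\cdots\times\R^{n_k}$. Call a function {\em blockwise} $\LSH$ if it is upper semicontinuous, and is $\LSH$ (or zero) in each of the $k$ vector variables when the others are fixed.

\begin{theorem}\label{thm radial}
Let $n_1,\dots,n_k\ge2$. Let $\Omega\subseteq\R^N$ be convex and open, and let $\mu$ be an absolutely continuous log-concave probability measure with $\mu(\Omega)=1$. Suppose that both are invariant under $O(n_1)\times\cdots\times O(n_k)$. Then every blockwise $\LSH$ function $f$ on $\Omega$ satisfies
\[ \|f_r\|_{L^q(\mu)}\le\|f\|_{L^p(\mu)}\qquad\text{for}\quad 0<p\le q<\infty,\quad 0<r\le p/q. \]
The radius $p/q$ is optimal for each choice of $n_1,\dots,n_k$.
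\end{theorem}

The case $k=1$ covers rotation-invariant log-concave measures. The case $n_1=\cdots=n_k=2$ covers $\LPSH$ functions and log-concave densities on $\C^k$ that depend only on $|z_1|,\dots,|z_k|$. Comparing this with Theorem \ref{thm sharp} gives the following statement about Fock spaces, whose Gaussian prototype is in \cite{Carlen}.

\begin{corollary}\label{cor Fock}
For a norm on $\C^n$ and an entire function $F$, put
\[ \|F\|_{\mathcal F^p}^p=\int|F(z)|^pe^{-p\|z\|}\,dz\Big/\int e^{-p\|z\|}\,dz. \]
Let $0<p<q<\infty$. If $\|z\|$ depends only on $|z_1|,\dots,|z_n|$, then $\|F\|_{\mathcal F^q}\le\|F\|_{\mathcal F^p}$. For some $n$ and some complex norm on $\C^n$, this inequality fails.
\end{corollary}

\subsection{Entropy Formulation of the Norms}\label{sect entropy}

For probability measures $\nu\ll\mu$, let $D(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$. We will estimate norms through the Gibbs variational principle, a consequence of Jensen's inequality: for bounded Borel $u$,
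\begin{equation}\label{eq Gibbs} \int u\,d\nu\le\log\int e^u\,d\mu+D(\nu|\mu), \end{equation}
with equality when $\nu$ is proportional to $e^u\mu$.

We also need Gross's differentiation formula. Let $\Omega$ be convex and open with $0\in\Omega$, and let $\mu$ have compact support in $\Omega$. Let $f>0$ be $C^1$ on $\Omega$, and let $q>0$ be $C^1$ on $(0,1]$. Differentiation under the integral sign gives, with $G=f_r^{\,q(r)}$,
\begin{equation}\label{eq Gross}
\frac{d}{dr}\log\|f_r\|_{q(r)}=\frac{1}{q(r)\int G\,d\mu}\left[\frac{q'(r)}{q(r)}\,\Ent_\mu(G)+\frac1r\int EG\,d\mu\right].
\end{equation}

\subsection{Reduction to Compact Support}\label{sect compact}

Multiplication by a cut-off function destroys subharmonicity. As in \cite{GKLZ}, we approximate the measure instead. Our class of measures is closed under conditioning on circled convex sets, so no regularity assumption is needed.

\begin{lemma}\label{lemma reduction}
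If part (1) of Theorem \ref{thm main} holds for measures with compact support in $\Omega$, then the whole theorem holds.
\end{lemma}

\begin{proof}
The sets $K_j=\{z:|z|\le j,\ \operatorname{dist}(z,\C^n\setminus\Omega)\ge1/j\}$ are compact, circled and convex, and they increase to $\Omega$. For large $j$, the measure $\mu_j=\mu(\,\cdot\cap K_j)/\mu(K_j)$ is circled and log-concave. Inequality (\ref{eq main}) for $\mu_j$ passes to $\mu$ by monotone convergence.

Let $g$ be as in part (2), let $\delta>0$, and put $f=g+\delta$ and $q(r)=(1+r)/(2r)$. By (\ref{eq main}) with $p=1$, the function $r\mapsto\|f_r\|_{L^{q(r)}(\mu_j)}$ on $(0,1]$ is largest at $r=1$, so its left derivative there is non-negative. As $q(1)=1$ and $q'(1)=-\frac12$, formula (\ref{eq Gross}) gives $\Ent_{\mu_j}(g+\delta)\le2\int Eg\,d\mu_j$. Let $\delta\to0$, and then $j\to\infty$. The integrals of $g$ and $Eg$ converge by dominated convergence, and that of $g\log g+e^{-1}\ge0$ by monotone convergence. This proves (\ref{eq main LSI}).
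\end{proof}

\section{Analytic Discs along Transport Segments}\label{sect discs}

\subsection{Properties of the Brenier Map}\label{sect Brenier}

We use the following theorem of Brenier \cite{Brenier} and McCann \cite{McCann}; see also \cite[Chapters 4 and 5]{Villani}. In it, $T$ is the gradient of a convex function and $A$ is the Alexandrov Hessian of that function.

\begin{theorem}[Brenier, McCann]\label{thm McCann}
Let $\rho_1$ and $\rho_0$ be compactly supported probability densities on $\R^N$, and let $\nu=\rho_1\,dx$. There are a Borel map $T$ pushing $\nu$ forward to $\rho_0\,dx$, and a measurable field $A$ of positive semidefinite symmetric matrices, with the following property. For each $s\in[0,1]$, the map
\[ T_s(x)=sx+(1-s)T(x) \]
pushes $\nu$ forward to a measure $\nu_s$ with a density $\rho_s$, and for $\nu$-almost every $x$,
\begin{equation}\label{eq MA} \rho_1(x)=\rho_s(T_s(x))\,J_s(x),\qquad J_s=\det\big(sI+(1-s)A\big). \end{equation}
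\end{theorem}

The next lemma records two standard consequences. The first is McCann's displacement convexity of entropy.

\begin{lemma}\label{lemma transport}
Let $\mu$ be a compactly supported log-concave probability measure on $\R^N$. Let $\nu=\rho\mu$ be a probability measure, where $\rho$ lies between two positive constants. There is a Borel map $T$ pushing $\nu$ to $\mu$ such that the following hold for every $s\in[0,1]$, with $T_s$ and $\nu_s$ as above.
\begin{itemize}
\item[(1)] $D(\nu_s|\mu)\le s\,D(\nu|\mu)$.
\item[(2)] If $\mu=\mu_\Omega$ for a bounded convex domain $\Omega$, then for all Borel $G\ge0$,
\[ \int G(T_s(x))\,\big(s+(1-s)\rho(x)^{1/N}\big)^N\,\mu(dx)\le\int G\,d\mu. \]
\end{itemize}
\end{lemma}

\begin{proof}
The case of a point mass is trivial. Otherwise we work in the affine hull of the support, so we may assume that $\mu$ has a density $\rho_0=e^{-V}$. Apply Theorem \ref{thm McCann} with $\rho_1=\rho\rho_0$. By Minkowski's determinant inequality and the inequality of the means,
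\[ J_s\ge\big(s+(1-s)J_0^{1/N}\big)^N\ge J_0^{1-s}. \]
Using (\ref{eq MA}) and the convexity of $V$, we get
\begin{align*}
D(\nu_s|\mu)&=\int\big(\log\rho_1-\log J_s+V\circ T_s\big)\,d\nu\\
&\le s\int(\log\rho_1+V)\,d\nu+(1-s)\int\big(\log\rho_1-\log J_0+V\circ T\big)\,d\nu.
\end{align*}
The last integrand vanishes by (\ref{eq MA}) with $s=0$, which proves (1). In case (2) we have $J_0=\rho$, and $\nu_s$ is carried by $\Omega$. Therefore
\[ \int_\Omega(G\circ T_s)\,J_s\,dx=\int\frac{G}{\rho_s}\circ T_s\,d\nu=\int_{\{\rho_s>0\}}G\,dx\le\int_\Omega G\,dx, \]
and the lower bound on $J_s$ finishes the proof.
\end{proof}

\subsection{The Discs}\label{sect the discs}

Log-concavity gives information along real segments, while plurisubharmonicity gives information along analytic discs. The next lemma links the two. It provides a disc through $rx$ whose boundary runs, up to a phase, along the segment from $x$ to $y$. Divided by $\zeta$, this disc is the classical Joukowski parametrization of the complement of a segment in a complex line.

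\begin{notation}
For $0<r<1$, let $\omega_r(d\theta)=\frac{1-r^2}{|e^{i\theta}-r|^2}\frac{d\theta}{2\pi}$ be harmonic measure of $\D$ at the point $r$. For $0<r\le1$, let
\[ s_r(\theta)=\frac{4r}{(1+r)^2}\cos^2\frac\theta2\in[0,1]. \]
\end{notation}

\begin{lemma}\label{lemma disc}
Let $\Omega\subseteq\C^n$ be circled and convex, let $x,y\in\Omega$, and let $0<r\le1$. The polynomial map
\begin{equation}\label{eq disc} \Phi(\zeta)=\zeta y+\frac{r}{(1+r)^2}(1+\zeta)^2(x-y) \end{equation}
sends $\overline\D$ into $\Omega$, and satisfies
\[ \Phi(r)=rx,\qquad\Phi(e^{i\theta})=e^{i\theta}\big[s_r(\theta)x+(1-s_r(\theta))y\big]. \]
Moreover, for $r<1$,
\begin{equation}\label{eq mean s} \int s_r\,d\omega_r=\frac{2r}{1+r}. \end{equation}
\end{lemma}

\begin{proof}
The value at $r$ is immediate. The boundary values follow from $(1+e^{i\theta})^2=4e^{i\theta}\cos^2(\theta/2)$, and they lie in $\Omega$. By the Poisson formula, $\Phi(\overline\D)$ lies in the convex hull of the compact set $\Phi(\T)$, and hence in $\Omega$. Finally, $\int\cos\theta\,\omega_r(d\theta)=r$, so $\int\cos^2(\theta/2)\,\omega_r(d\theta)=(1+r)/2$. This gives (\ref{eq mean s}).
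\end{proof}

\subsection{The Proof of Theorem \ref{thm main}}\label{sect proof main}

We prove a more general statement, in which the measure has no symmetry at all. It is a Poisson--Jensen inequality with a gain in the exponent.

\begin{theorem}\label{thm Jensen}
Let $\Omega\subseteq\C^n$ be circled, convex and open, and let $\mu$ be any log-concave probability measure with compact support in $\Omega$. Let $0<r<1$, $p>0$ and $0<q\le p\,\frac{1+r}{2r}$. Then for every $f\in\LPSH(\Omega)$,
\begin{equation}\label{eq Jensen} \log\|f_r\|_{L^q(\mu)}\le\int\log\|f_{e^{i\theta}}\|_{L^p(\mu)}\,\omega_r(d\theta). \end{equation}
\end{theorem}

\begin{proof}
Replacing $f$ by $f^p$, we may assume $p=1$. Since the left side increases with $q$, we may assume $q=1/\lambda$, where $\lambda=2r/(1+r)$. The function $f$ is locally bounded above and is the decreasing limit of $\max(f,\delta)$ as $\delta\downarrow0$. By monotone convergence, we may therefore assume that $u=\log f$ is locally bounded.

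Let $\nu$ be the probability measure proportional to $f_r^{1/\lambda}\mu$. The equality case of (\ref{eq Gibbs}) gives
\begin{equation}\label{eq step 1} \log\|f_r\|_{1/\lambda}=\int u(rx)\,\nu(dx)-\lambda D(\nu|\mu). \end{equation}
Let $T$ be the map of Lemma \ref{lemma transport}. For $\nu$-almost every $x$, both $x$ and $y=T(x)$ lie in the support of $\mu$. Let $\Phi$ be the corresponding disc (\ref{eq disc}). Then $u\circ\Phi$ is subharmonic near $\overline\D$, and so
\[ u(rx)\le\int u\big(e^{i\theta}\,T_{s_r(\theta)}(x)\big)\,\omega_r(d\theta). \]
The integrand is a bounded Borel function of $(x,\theta)$. Integrating in $x$, we obtain
\begin{equation}\label{eq step 2} \int u(rx)\,\nu(dx)\le\int\left[\int u(e^{i\theta}z)\,\nu_{s_r(\theta)}(dz)\right]\omega_r(d\theta). \end{equation}
For each fixed $\theta$, inequality (\ref{eq Gibbs}) and Lemma \ref{lemma transport}(1) show that the quantity in brackets is at most
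\[ \log\|f_{e^{i\theta}}\|_1+D(\nu_{s_r(\theta)}|\mu)\le\log\|f_{e^{i\theta}}\|_1+s_r(\theta)\,D(\nu|\mu). \]
By (\ref{eq mean s}), the last term has mean $\lambda D(\nu|\mu)$ under $\omega_r$. This cancels the entropy term in (\ref{eq step 1}), and (\ref{eq Jensen}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lemma reduction}, it is enough to prove (\ref{eq main}) when $\mu$ has compact support in $\Omega$. If $r=1$ then $p=q$, and there is nothing to prove. If $r<1$, the condition $r\le p/(2q-p)$ is the same as $q\le p(1+r)/(2r)$. Since $\mu$ is circled, the right side of (\ref{eq Jensen}) equals $\log\|f\|_p$.
\end{proof}

\section{Optimality of the Radius}\label{sect sharp}

By Harnack's inequality, a holomorphic function $h$ on $\D$ with $h(0)=0$ and $\Re h\le1$ satisfies $\Re h(r)\le2r/(1+r)$. This is the number that appeared in (\ref{eq mean s}). To prove Theorem \ref{thm sharp}, we build convex domains from a polynomial $h$ that nearly attains it. Integrals over these domains will be estimated by the usual change of measure argument from large deviation theory.

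\begin{lemma}\label{lemma LD}
Let $\phi$ be a probability density on $\D$ lying between two positive constants, and let $v$ be a bounded Borel function on $\D$. If $A_n\subseteq\D^n$ are Borel sets with $\int_{A_n}\phi^{\otimes n}\,dz\to1$, then
\[ \liminf_{n\to\infty}\frac1n\log\int_{A_n}\exp\Big(\sum_{j=1}^nv(z_j)\Big)\,dz\ge\int_\D(v-\log\phi)\,\phi\,dz. \]
\end{lemma}

\begin{proof}
Call the right side $I$, and let $\delta>0$. Let $B_n$ be the subset of $A_n$ on which $\sum_j(v-\log\phi)(z_j)\ge n(I-\delta)$. By the law of large numbers, $\int_{B_n}\phi^{\otimes n}\,dz\to1$. On $B_n$ we have $\exp(\sum_jv(z_j))\ge e^{n(I-\delta)}\phi^{\otimes n}(z)$. Integrate, and let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Put $\lambda=p/q$. The assumption on $r$ says that $\lambda<2r/(1+r)$.

\medskip

\noindent{\em Part 1: the domains.} For $m\ge1$, let
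\[ h(\zeta)=2\sum_{k=1}^m(-1)^{k-1}\Big(1-\frac k{m+1}\Big)\zeta^k. \]
Then $1-\Re h(e^{i\theta})$ is the Fej\'er kernel evaluated at $\theta+\pi$, so $\Re h\le1$ on $\T$. Also $h(r)\to2r/(1+r)$ as $m\to\infty$. Fix $m$ so that $h(r)>\lambda$, and fix $\e>0$ so that $\e|h''|\le2$ on $\D$. The real Hessian of $\Re h$ has eigenvalues $\pm|h''|$. Hence $|\zeta|^2+\e\Re h(e^{i\theta}\zeta)$ is convex on $\D$ for every $\theta$. It follows that
\[ V_n(z)=\max_\theta\sum_{j=1}^n\Big(|z_j|^2+\e\Re h(e^{i\theta}z_j)\Big) \]
is continuous and convex on $\D^n$. It is invariant under $z\mapsto e^{i\theta}z$ by construction.

Let $\phi_0(\zeta)=Z^{-1}e^{-|\zeta|^2}$, normalized to be a probability density on $\D$. Put $a=\int_\D|\zeta|^2\phi_0$ and $S=a+\log Z$. For a small $t>0$, to be chosen independently of $n$, define
\[ \Omega_n=\{z\in\D^n:V_n(z)<(a+t^2)n\},\qquad F_n(z)=\exp\Big(\frac\e p\sum_{j=1}^nh(z_j)\Big). \]
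Each $\Omega_n$ is a bounded circled convex domain containing $0$. Write $|F_n|^p=e^{U_n}$, so that $U_n(z)=\e\sum_j\Re h(z_j)$. Taking $\theta=0$ in the definition of $V_n$, we see that $U_n(z)\le(a+t^2)n-|z|^2$ on $\Omega_n$. Therefore
\begin{equation}\label{eq upper} \frac1n\log\int_{\Omega_n}e^{U_n}\,dz\le S+t^2. \end{equation}

\medskip

\noindent{\em Part 2: two lower bounds.} The real functions $1$, $|\zeta|^2$, $\Re\zeta^k$, $\Im\zeta^k$ ($1\le k\le m$) are linearly independent on $\D$. So their span contains a function $\psi$ with
\[ \int_\D\psi\,\phi_0=0,\qquad\int_\D|\zeta|^2\psi\,\phi_0=-\e,\qquad\int_\D\zeta^k\psi\,\phi_0=1\quad(1\le k\le m). \]
Put $B=\int_\D\psi^2\phi_0$, and assume $t\sup_\D|\psi|\le\frac12$. For $\tau\in\{0,t\}$, the function $\phi_\tau=(1+\tau\psi)\phi_0$ is a probability density, and
\begin{equation}\label{eq moments} \int_\D|\zeta|^2\phi_\tau=a-\e\tau,\qquad\int_\D h(w\zeta)\,\phi_\tau=\tau h(w)\quad\text{for all }w\in\C. \end{equation}
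Using $\log(1+\tau\psi)\le\tau\psi$, we also have
\begin{equation}\label{eq entropy tilt} -\int_\D\phi_\tau\log\phi_\tau\ge S-\e\tau-B\tau^2. \end{equation}

Let $z_1,z_2,\dots$ be independent with density $\phi_\tau$. The quantity $V_n/n$ is a fixed continuous function of the $m+1$ averages $\frac1n\sum_j|z_j|^2$ and $\frac1n\sum_jz_j^k$. By the law of large numbers and (\ref{eq moments}), it converges almost surely to
\[ a-\e\tau+\e\tau\max_\theta\Re h(e^{i\theta})\le a<a+t^2. \]
Hence $\int_{\Omega_n}\phi_\tau^{\otimes n}\,dz\to1$. Apply Lemma \ref{lemma LD} first with $\tau=0$ and $v=0$, and then with $\tau=t$ and $v(\zeta)=\frac\e\lambda\Re h(r\zeta)$. By (\ref{eq moments}) and (\ref{eq entropy tilt}), this gives
\begin{align}
\liminf_{n\to\infty}\frac1n\log\Vol(\Omega_n)&\ge S,\label{eq lower 1}\\
\liminf_{n\to\infty}\frac1n\log\int_{\Omega_n}e^{U_n(rz)/\lambda}\,dz&\ge S+\frac{\e t\,h(r)}\lambda-\e t-Bt^2.\label{eq lower 2}
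\end{align}

\medskip

\noindent{\em Part 3: the ratio of the norms.} With norms taken with respect to $\mu_{\Omega_n}$,
\[ p\log\frac{\|(F_n)_r\|_q}{\|F_n\|_p}=\lambda\log\int_{\Omega_n}e^{U_n(rz)/\lambda}\,dz+(1-\lambda)\log\Vol(\Omega_n)-\log\int_{\Omega_n}e^{U_n}\,dz. \]
When we insert (\ref{eq upper}), (\ref{eq lower 1}) and (\ref{eq lower 2}), the terms involving $S$ cancel, leaving
\[ \liminf_{n\to\infty}\frac pn\log\frac{\|(F_n)_r\|_q}{\|F_n\|_p}\ge\e\big(h(r)-\lambda\big)\,t-(1+\lambda B)\,t^2. \]
None of $\e$, $h$, $B$ depends on $t$. So the right side is positive for small $t>0$, which proves statement (1).

\medskip

\noindent{\em Part 4: the constant $4$.} Let $0<c<4$. At $\lambda=1$, the functions $\lambda^{c/2}$ and $\lambda/(2-\lambda)$ both equal $1$, and their derivatives are $c/2$ and $2$. So we may fix $\lambda<1$ with $r_0=\lambda^{c/2}>\lambda/(2-\lambda)$. Statement (1), with $p=1$ and $q=1/\lambda$, gives a domain $\Omega$ and a zero-free entire function $F$ such that $f=|F|$ satisfies $\|f_{r_0}\|_{1/\lambda}>\|f\|_1$. Thus (\ref{sHC}) fails. Now take $q(r)=r^{-2/c}$, so that $q(r_0)=1/\lambda$. The derivative (\ref{eq Gross}) must be negative for some $r\in(r_0,1)$. Since $q'/q=-2/(cr)$, this says that $\Ent_{\mu_\Omega}(G)>\frac c2\int EG\,d\mu_\Omega$ for $G=f_r^{\,q(r)}$. This $G$ is the modulus of a zero-free entire function, and statement (2) follows.
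\end{proof}

\section{Carleman's Inequality on Circled Convex Domains}\label{sect Carleman}

In this section we keep the dimension in the Jacobian estimate, by using part (2) of Lemma \ref{lemma transport}. Let $N=2n$, $\mu=\mu_\Omega$ and $\sigma=\sigma_\Omega$. The measure $\mu$ is the image of $Nt^{N-1}dt\otimes\sigma$ on $(0,1)\times\partial\Omega$ under $(t,\xi)\mapsto t\xi$. Integrating $\frac{\partial}{\partial t}[t^Ng(t\xi)]$, we find that for $g$ smooth near $\overline\Omega$,
\begin{equation}\label{eq boundary} \int g\,d\sigma=\int\Big(g+\frac1NEg\Big)\,d\mu. \end{equation}

\begin{proof}[Proof of Theorem \ref{thm Carleman}]
We may assume $p=1$.

\medskip

\noindent{\em Part 1: smooth functions.} Let $g$ be positive, smooth and $\LPSH$ near $\overline\Omega$, normalized so that $\int g^\kappa\,d\mu=1$. We claim that $\int g\,d\sigma\ge1$. Let $T$ be the map of Lemma \ref{lemma transport} for $\rho=g^\kappa$. Since $\kappa=2N/(2N-1)$, the function $w=g^{\kappa-1}$ satisfies $w^2=\rho^{1/N}$. For almost every $x\in\Omega$ we have $T(x)\in\Omega$, and we put
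\[ \Phi_x(\zeta)=\zeta\,T(x)+\frac{(1+\zeta)^2}4\big(x-T(x)\big),\qquad\ell_x(\zeta)=\frac{1+\zeta}2+w(x)\frac{1-\zeta}2. \]
Thus $\Phi_x$ is the disc of Lemma \ref{lemma disc} with $r=1$. For $\zeta\in\overline\D$, define
\[ H(\zeta)=\int g(\Phi_x(\zeta))\,|\ell_x(\zeta)|^{2N}\,\mu(dx). \]
If $\zeta=e^{i\theta}$ and $s=\cos^2(\theta/2)$, then $\Phi_x(\zeta)=e^{i\theta}T_s(x)$ and $|\ell_x(\zeta)|^2=s+(1-s)w(x)^2$. By Lemma \ref{lemma transport}(2), and since $\mu$ is circled,
\[ H(e^{i\theta})\le\int g_{e^{i\theta}}\,d\mu=\int g\,d\mu=H(1). \]
For each $x$, the integrand of $H$ is log-subharmonic, hence subharmonic, in $\zeta$. Therefore $H(r)\le\int H(e^{i\theta})\,\omega_r(d\theta)\le H(1)$ for $0<r<1$, and the left derivative of $H$ at $1$ is non-negative. We may compute it under the integral sign, because $T$, $w$, $g$ and $\nabla g$ are bounded. Now $\Phi_x(1)=\Phi_x'(1)=x$, $\ell_x(1)=1$ and $\ell_x'(1)=(1-w(x))/2$. So
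\[ 0\le\int Eg\,d\mu+N\int g\,(1-w)\,d\mu. \]
By (\ref{eq boundary}), this says that $\int g\,d\sigma\ge\int gw\,d\mu=1$, as claimed.

\medskip

\noindent{\em Part 2: general functions.} Let $f\in\LPSH(\Omega)$ be not identically zero, and let $r<1$. Near $\overline\Omega$, the function $\log f_r$ is the pointwise decreasing limit of its radial mollifications, which are smooth and plurisubharmonic. By Part 1 and monotone convergence, $\|f_r\|_{L^\kappa(\mu)}\le\|f_r\|_{L^1(\sigma)}$. Since $\int f_r^\kappa\,d\mu=r^{-N}\int_{r\Omega}f^\kappa\,d\mu$, letting $r\uparrow1$ proves (\ref{eq Carleman}).

\medskip

\noindent{\em Part 3: the exponent.} Fix $c\in(1,4)$. Theorem \ref{thm sharp}(2) gives a bounded circled convex domain $\Omega'\subset\C^m$ and a smooth positive $g\in\LPSH(\C^m)$ such that, with respect to $\mu_{\Omega'}$, we have $\int g=1$ and $\Ent(g)>\frac c2\int Eg$. Comparison with (\ref{eq main LSI}) shows that $\int Eg>0$. For $n\ge m$, regard $g$ as a function on $\Omega=\Omega'\times\D^{n-m}$; this changes none of the integrals. Suppose that (\ref{eq Carleman}) holds on $\Omega$ for some $\kappa>1$. Jensen's inequality for the measure $g\mu$, followed by (\ref{eq Carleman}) and (\ref{eq boundary}), gives
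\[ \Ent_\mu(g)\le\frac\kappa{\kappa-1}\log\|g\|_{L^\kappa(\mu)}\le\frac\kappa{\kappa-1}\log\int g\,d\sigma\le\frac{\kappa}{\kappa-1}\cdot\frac1{2n}\int Eg\,d\mu. \]
Here we used that $\int g_r\,d\sigma$ increases with $r$, because $\sigma$ is circled. Hence $\kappa/(\kappa-1)>cn$, that is, $\kappa<1+1/(cn-1)$. Since $c<4$ was arbitrary, the proof is complete.
\end{proof}

\section{Rotation-Invariant Measures and $\LSH$ Functions}\label{sect radial}

Subharmonic functions need not be subharmonic along analytic discs, so Theorem \ref{thm radial} requires a different argument. We apply the Pr\'ekopa--Leindler inequality to the radii, and use the factor $t^{n-1}$ from polar coordinates to pay for the entropy of the angular variables. This calls for the following estimate on the sphere.

\begin{lemma}\label{lemma sphere}
Let $n\ge2$, and let $\sigma$ be the uniform probability measure on $S^{n-1}$. Let $g$ be positive, smooth and $\LSH$ near the closed unit ball. Then for every $\e>0$,
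\begin{equation}\label{eq sphere} \Ent_\sigma(g)\le\e\int Eg\,d\sigma+(n-1)(\e-1-\log\e)\int g\,d\sigma. \end{equation}
\end{lemma}

\begin{proof}
Assume $\int g\,d\sigma=1$, and put $\tau=\int Eg\,d\sigma\ge0$. Since $\log b\le\e b-1-\log\e$ for all $b>0$, it is enough to show that
\begin{equation}\label{eq sphere log} \Ent_\sigma(g)\le(n-1)\log\Big(1+\frac\tau{n-1}\Big). \end{equation}

First let $n=2$. Let $F=\sum a_kz^k$ be an outer function with $|F|^2=g$ on $\T$; it is smooth on $\overline\D$. Since $\log g$ is subharmonic, $g\le|F|^2$ in $\D$. Therefore $Eg\ge E|F|^2$ on $\T$, and $\tau\ge\sum2k|a_k|^2$. Kulikov's inequality \cite[Section 5]{Kulikov} states that
\[ \sum_{k\ge0}\binom{k+\alpha-1}{k}^{-1}|a_k|^2\le\|F\|_{H^{2/\alpha}}^2=\|g\|_{L^{1/\alpha}(\sigma)}\qquad\text{for }\alpha>1. \]
Both sides equal $1$ at $\alpha=1$. Comparing their derivatives there gives $\Ent_\sigma(g)\le\sum_kH_k|a_k|^2$, where $H_k=\sum_{j=1}^k1/j$. As $1/j\le\log\frac{2j+1}{2j-1}$, we have $H_k\le\log(1+2k)$. Concavity of the logarithm now gives (\ref{eq sphere log}).

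Next let $n\ge3$. For smooth $\varphi$ on the sphere, let $\mathcal N\varphi$ be the outward normal derivative of its harmonic extension. The sharp trace inequality of Escobar and Beckner \cite{Escobar,Beckner} is
\[ \|\varphi\|^2_{L^{2(n-1)/(n-2)}(\sigma)}\le\int\varphi^2\,d\sigma+\frac2{n-2}\int\varphi\,\mathcal N\varphi\,d\sigma. \]
Take $\varphi=\sqrt g$. By Jensen's inequality, $\Ent_\sigma(g)$ is at most $n-1$ times the logarithm of the left side. Since $\log g$ lies below the harmonic extension of its boundary values, $E\log g\ge\mathcal N\log g$ on the sphere. If $P$ denotes the Poisson kernel of the ball, then $P(r\xi,\xi')$ is a positive symmetric Markov kernel, and for smooth $\varphi_1,\varphi_2$,
\[ \int\varphi_1\,\mathcal N\varphi_2\,d\sigma=\lim_{r\uparrow1}\iint\big(\varphi_1(\xi)-\varphi_1(\xi')\big)\big(\varphi_2(\xi)-\varphi_2(\xi')\big)\frac{P(r\xi,\xi')}{2(1-r)}\,\sigma(d\xi)\,\sigma(d\xi'). \]
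The elementary inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ therefore gives
\[ \tau\ge\int g\,\mathcal N\log g\,d\sigma\ge4\int\varphi\,\mathcal N\varphi\,d\sigma. \]
Thus $\Ent_\sigma(g)\le(n-1)\log\big(1+\frac\tau{2(n-2)}\big)$. This implies (\ref{eq sphere log}), because $2(n-2)\ge n-1$.
\end{proof}

\begin{notation}
From now on, $\sigma$ is the product of the uniform probability measures on $S^{n_1-1},\dots,S^{n_k-1}$. For $t\in(0,\infty)^k$ and $\xi=(\xi_1,\dots,\xi_k)\in\R^N$, write
\[ t\xi=(t_1\xi_1,\dots,t_k\xi_k),\qquad\pi(t)=\prod_{j=1}^kt_j^{n_j-1},\qquad M_p(t)=\Big(\int f(t\xi)^p\,\sigma(d\xi)\Big)^{1/p}. \]
A set or function is called {\em invariant} if it is invariant under $O(n_1)\times\cdots\times O(n_k)$. For an invariant set $\Omega$, let $R(\Omega)$ be the set of $t\in(0,\infty)^k$ such that $t\xi\in\Omega$ whenever $\xi_1,\dots,\xi_k$ are unit vectors.
\end{notation}

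\begin{proposition}\label{prop three radii}
Let $f$ be positive, smooth and blockwise $\LSH$ on an invariant convex open set $\Omega$. Let $x,y\in R(\Omega)$, $0<\lambda<1$, and $z=\lambda x+(1-\lambda)y$. Then
\begin{equation}\label{eq three radii} \pi(z)\,M_1(z)\ge\pi(x)^\lambda\,\pi(y)^{1-\lambda}\,M_{1/\lambda}(\lambda x). \end{equation}
\end{proposition}

\begin{proof}
For $s\in[\lambda,1]$, put $t(s)=\lambda x+(s-\lambda)y$. This is a convex combination of $x$, $y$ and $0$, so it lies in $R(\Omega)$. Define
\[ \Psi(s)=\log M_{1/s}(t(s)),\qquad\e_j(s)=\frac{s\,y_j}{t_j(s)}. \]
Fix $s$, and let $g(\xi)$ be the constant multiple of $f(t(s)\xi)^{1/s}$ with $\int g\,d\sigma=1$. It is blockwise $\LSH$ near the product of the closed unit balls. If $E_j$ denotes the Euler operator in the $j$th block, differentiation gives
\[ \Psi'(s)=-\Ent_\sigma(g)+\sum_j\e_j(s)\int E_jg\,d\sigma. \]
Entropy with respect to a product measure is at most the sum of the mean entropies in the separate variables. Applying Lemma \ref{lemma sphere} in the $j$th variable with $\e=\e_j(s)$, we get
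\[ \Psi'(s)\ge\sum_j(n_j-1)\big(1-\e_j(s)+\log\e_j(s)\big)=\frac d{ds}\sum_j(n_j-1)\,s\log\e_j(s). \]
Integrate from $\lambda$ to $1$. Since $\e_j(1)=y_j/z_j$ and $\e_j(\lambda)=y_j/x_j$, the result is
\[ \log M_1(z)-\log M_{1/\lambda}(\lambda x)\ge\log\frac{\pi(y)}{\pi(z)}-\lambda\log\frac{\pi(y)}{\pi(x)}, \]
which is (\ref{eq three radii}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm radial}]
It suffices to show that $\|f_\lambda\|_{1/\lambda}\le\|f\|_1$ for $0<\lambda<1$. By conditioning, as in Lemma \ref{lemma reduction}, we may assume that $\mu$ has compact support in $\Omega$. Passing to $\max(f,\delta)$, we may assume that $u=\log f$ is locally bounded. Convolve $u$ with a product of radial mollifiers, one in each block. The resulting functions are smooth and subharmonic in each block on an invariant convex neighbourhood of the support of $\mu$. They are locally uniformly bounded and are at least $u$. By upper semicontinuity they converge pointwise to $u$. So, by dominated convergence, we may assume that $f$ is positive and smooth, after shrinking $\Omega$.

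Choose the version of the density of $\mu$ that is continuous on the interior of the support and zero elsewhere. It is invariant and log-concave. Restricting it to one ray in each block, we obtain a log-concave function $W$ on $(0,\infty)^k$ such that
\[ \int G\,d\mu=\int_{(0,\infty)^k}\Big(\int G(t\xi)\,\sigma(d\xi)\Big)\pi(t)\,W(t)\,dt \]
for all Borel $G\ge0$. Define three functions on $\R^k$, all equal to zero outside $\{W>0\}$, by
\[ h_1(x)=M_{1/\lambda}(\lambda x)^{1/\lambda}\,\pi(x)W(x),\qquad h_0(y)=\pi(y)W(y),\qquad h(z)=M_1(z)\,\pi(z)W(z). \]
By Proposition \ref{prop three radii} and the log-concavity of $W$, we have $h(\lambda x+(1-\lambda)y)\ge h_1(x)^\lambda h_0(y)^{1-\lambda}$ for all $x,y$. The Pr\'ekopa--Leindler inequality \cite[Chapter 6]{Villani} then yields
\[ \|f\|_1=\int h\ge\Big(\int h_1\Big)^\lambda\Big(\int h_0\Big)^{1-\lambda}=\|f_\lambda\|_{1/\lambda}. \]

For optimality, let $\mu$ be proportional to $e^{-|x_1|-\cdots-|x_k|}\,dx$ on $\R^N$, where $x_j\in\R^{n_j}$. If $r>p/q$, then the blockwise $\LSH$ function $f(x)=\exp(|x_1|/(rq))$ lies in $L^p(\mu)$, while $f_r\notin L^q(\mu)$.
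\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Fock}]
Let $\mu$ be the probability measure proportional to $e^{-\|z\|}dz$, and put $r=p/q$ and $Q=F_{1/p}$. By a change of variables, $\|F\|_{\mathcal F^p}=\|Q\|_{L^p(\mu)}$ and $\|F\|_{\mathcal F^q}=\|Q_r\|_{L^q(\mu)}$. So the first assertion follows from Theorem \ref{thm radial} with all $n_j=2$.

For the second, note that $r>p/(2q-p)$. By Theorem \ref{thm sharp} and Taylor approximation, there are a bounded circled convex domain $\Omega\subset\C^m$ and a polynomial $P$ with $\|P_r\|_{L^q(\mu_\Omega)}>\|P\|_{L^p(\mu_\Omega)}$. For $n\ge m$, give $\C^n$ the norm with unit ball $\Omega\times\D^{n-m}$. Then $\mu$ is the law of $RY$, where $Y$ is uniform on this ball and $R$ is an independent Gamma variable with parameter $2n+1$. As $n\to\infty$, the variable $R/(2n+1)$ tends to $1$ in every $L^s$ with $s<\infty$. Put $Q(z)=P\big((z_1,\dots,z_m)/(2n+1)\big)$. Then $\|Q\|_{L^p(\mu)}\to\|P\|_{L^p(\mu_\Omega)}$ and $\|Q_r\|_{L^q(\mu)}\to\|P_r\|_{L^q(\mu_\Omega)}$. Hence $\|F\|_{\mathcal F^q}>\|F\|_{\mathcal F^p}$ for $F=Q_p$ and all large $n$.
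\end{proof}

\begin{thebibliography}{99}

\bibitem{BKKK} A.~D. Baranov, I.~R. Kayumov, D.~M. Khammatova and R.~Sh. Khasyanov, {\em Weissler and Bernoulli type inequalities in Bergman spaces}, arXiv:2302.05522.

\bibitem{BBHOP} F. Bayart, O.~F. Brevig, A. Haimi, J. Ortega-Cerd\`a and K.-M. Perfekt, {\em Contractive inequalities for Bergman spaces and multiplicative Hankel forms}, Trans. Amer. Math. Soc. 371 (2019), 681--707.

\bibitem{Beckner} W. Beckner, {\em Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{Bobkov} S.~G. Bobkov, {\em Remarks on the growth of $L^p$-norms of polynomials}, Lecture Notes in Math. 1745, Springer, 2000, 27--35.

\bibitem{Bourgain} J. Bourgain, {\em On the distribution of polynomials on high dimensional convex sets}, Lecture Notes in Math. 1469, Springer, 1991, 127--137.

\bibitem{Brenier} Y. Brenier, {\em Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

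\bibitem{CW} A. Carbery and J. Wright, {\em Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{Carleman} T. Carleman, {\em Zur Theorie der Minimalfl\"achen}, Math. Z. 9 (1921), 154--160.

\bibitem{Carlen} E.~A. Carlen, {\em Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. 97 (1991), 231--249.

\bibitem{Eldredge} N. Eldredge, {\em Strong hypercontractivity and strong logarithmic Sobolev inequalities for log-subharmonic functions on stratified Lie groups}, arXiv:1706.07517.

\bibitem{EGS} N. Eldredge, L. Gross and L. Saloff-Coste, {\em Strong hypercontractivity and logarithmic Sobolev inequalities on stratified complex Lie groups}, arXiv:1510.05151.

\bibitem{Escobar} J.~F. Escobar, {\em Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. 37 (1988), 687--698.

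\bibitem{GKL} P. Graczyk, T. Kemp and J.-J. Loeb, {\em Strong logarithmic Sobolev inequalities for log-subharmonic functions}, arXiv:1311.3989.

\bibitem{GKLZ} P. Graczyk, T. Kemp, J.-J. Loeb and T. \.Zak, {\em Hypercontractivity for log-subharmonic functions}, arXiv:0802.4260.

\bibitem{Gross75} L. Gross, {\em Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{Gross99} L. Gross, {\em Hypercontractivity over complex manifolds}, Acta Math. 182 (1999), 159--206.

\bibitem{Janson} S. Janson, {\em On hypercontractivity for multipliers on orthogonal polynomials}, Ark. Mat. 21 (1983), 97--110.

\bibitem{Kulikov} A. Kulikov, {\em Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. 32 (2022), 938--949.

\bibitem{LS} L. Lov\'asz and M. Simonovits, {\em Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993), 359--412.

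\bibitem{Markovic} M. Markovi\'c, {\em A sharp inequality for holomorphic functions on the polydisc}, arXiv:1105.4374.

\bibitem{McCann} R.~J. McCann, {\em A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Melentijevic} P. Melentijevi\'c, {\em Hypercontractive inequalities for weighted Bergman spaces}, arXiv:2211.03655.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, {\em The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions}, St. Petersburg Math. J. 14 (2003), 351--366.

\bibitem{Nelson} E. Nelson, {\em The free Markoff field}, J. Funct. Anal. 12 (1973), 211--227.

\bibitem{Tsuji} H. Tsuji, {\em Analytic aspects of the dilation inequality for symmetric convex sets in Euclidean spaces}, arXiv:2305.07268.

\bibitem{Villani} C. Villani, {\em Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

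\bibitem{Weissler} F.~B. Weissler, {\em Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. 37 (1980), 218--234.

\end{thebibliography}

\end{document}
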